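# The Poisson boundary of $GL_d(\mathbb Q)$ by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brofferio and Schapira proved that the Poisson boundary of a random walk on $GL_d(\mathbb Q)$ with finite first moment is a product of real and $p$-adic flag manifolds. We give a simpler proof. Take two copies of the walk that are conditionally independent given their flags. By Cramer's rule their quotient has sublinear height, and hence sublinear entropy. This replaces the ray approximation and the ray criterion. We also prove the two classical facts we use, so nothing deeper than Birkhoff's theorem and martingale convergence is quoted.

## 1. Introduction

### Setting

Let $\Gamma=GL_d(\mathbb Q)$. The letter $p$ ranges over the primes and $\infty$, with $\mathbb Q_\infty=\mathbb R$. We give $\mathbb Q_p^d$ and its exterior powers the maximum norm if $p<\infty$, and the Euclidean norm if $p=\infty$. Put $\ell_p(g)=\log^+\|g\|_p+\log^+\|g^{-1}\|_p$. Throughout, $\mu$ is a probability measure on $\Gamma$ with
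$$\sum_p L_p<\infty,\qquad\text{where } L_p=\int\ell_p\,d\mu. \tag{1}$$
Nothing is assumed about the support of $\mu$.

Let $(\Omega,\mathbb P)=(\Gamma,\mu)^{\mathbb N}$, with coordinates $w_1,w_2,\dots$ and shift $\theta$. The random walk is $x_n=w_1\cdots w_n$. Its Lyapunov exponents $\lambda_1(p)\ge\dots\ge\lambda_d(p)$ are defined by
$$\lambda_1(p)+\dots+\lambda_k(p)=\lim_n\tfrac1n\,\mathbb E\log\|\wedge^kx_n\|_p .$$
Let $B_p$ be the manifold of flags $V_1\subseteq\dots\subseteq V_d=\mathbb Q_p^d$ with $\dim V_i=\#\{j:\lambda_j(p)\ge\lambda_i(p)\}$. This is the space $GL_d(\mathbb Q_p)/P_p$ of [BS]. Put $\mathbb B=\prod_pB_p$.

A *$\mu$-boundary* is a compact metrizable $\Gamma$-space with a $\mu$-stationary probability measure $\nu$ such that $x_n\nu$ converges almost surely to a Dirac mass $\delta_{z(w)}$. The limit point satisfies
$$z(w)=w_1\,z(\theta w)\quad\text{a.s.} \tag{2}$$
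Any measurable map $z$ from $\Omega$ to a standard Borel $\Gamma$-space that satisfies (2) will be called a *boundary map*.

A $\mu$-boundary is the *Poisson boundary* if every other $\mu$-boundary is a measurable equivariant quotient of it. Since $\mu$ need not generate $\Gamma$, equivariance is meant almost everywhere and for the semigroup generated by its support.

For a $k$-dimensional subspace $V\subseteq\mathbb Q_p^d$, put $J_p(g,V)=|(\wedge^kg)u|_p/|u|_p$, where $u$ spans $\wedge^kV$. Call $(p,k)$ a *gap* if $\lambda_k(p)>\lambda_{k+1}(p)$.

**Theorem.** *Assume (1). Almost surely the subspaces*
$$V_{p,i}(w)=\Big\{v\in\mathbb Q_p^d:\ \limsup_n\tfrac1n\log|x_n^{-1}v|_p\le-\lambda_i(p)\Big\}$$
*form a point $b(w)\in\mathbb B$. Let $\nu$ be the law of $b$.*

**(a)** *$(\mathbb B,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$.*

**(b)** *Among the measures that make $\mathbb B$ a $\mu$-boundary, $\nu$ is the only one such that*
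$$\iint\log J_p(g,V_{p,k})\,d\mu(g)\,d\nu(V)=\lambda_1(p)+\dots+\lambda_k(p)\quad\text{at every gap }(p,k). \tag{3}$$
*Condition (3) is automatic if the support of $\mu$ acts irreducibly on $\wedge^k\mathbb Q_p^d$ at every gap, for instance if it generates $\Gamma$.*

Part (a) is the main theorem of [BS], with the same measure $\nu$. That paper also calls $\nu$ "unique". What it proves is that $\nu$ is the law of a uniquely determined flag, and unqualified uniqueness is false. For example, take $\mu=\delta_g$ with $g=\operatorname{diag}(2,1)$. Then $\mathbb B=\mathbb P^1(\mathbb R)\times\mathbb P^1(\mathbb Q_2)$, and the Dirac mass at any of the four fixed points of $g$ gives the (trivial) Poisson boundary. Part (b) is a correct form of the uniqueness assertion.

### Previous work

Ledrappier [L] and Kaimanovich [K1] identified the Poisson boundary of discrete groups of real matrices under a first moment condition. Brofferio [B] treated the rational affine group, using the height as a gauge, and Schapira [S] treated triangular matrices over number fields.

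The general case is due to Brofferio and Schapira [BS], whose proof is the simplest I know of. It follows Kaimanovich's method of ray approximation [K2, K3]; see also Karlsson and Margulis [KM]. More recent results have a different scope. The paper [CFFT] removes moment conditions for Zariski-dense discrete subgroups of real semisimple groups. The paper [De] constructs particular measures on lattices, including $S$-arithmetic ones, with a prescribed boundary.

### What is new

The new contribution is the proof of maximality in Section 2. Like [BS], it uses Lyapunov flags, heights and entropy. But it never approximates $x_n$ by a ray. It compares $x_n$ with a second copy $x_n'$ of the walk, and this removes most of the earlier argument.

| In [BS] | Here |
|---|---|
| A law of large numbers along model rays $b\Lambda_n(p)$. It is proved by applying Oseledets' theorem twice, to the walk and to its inverse transpose, and matching the two flags. | One application of Cramer's rule to $x_n'^{-1}x_n$. |
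| A generalized ray criterion, trapping sets $C_n^{F,\varepsilon}$, a bound on their size, and limits in $\varepsilon$ and $F$. | The inequality $H(x_n\mid b)\le H(x_n'^{-1}x_n)$, Jensen's inequality and dominated convergence. |
| Quoted: the multiplicative ergodic theorem over local fields, the conditional Shannon theorem, and the entropy criterion. | Two weaker statements, Lemmas A and B, both proved in full. |

For a reader who grants the results that [BS] quotes, Section 2 is the entire proof of (a). Sections 3 and 4 make that proof self-contained by classical methods. Section 5 proves (b), which is not needed for (a).

## 2. Proof of part (a)

We use two classical facts. The first is part of the theorem of Oseledets [O] and Raghunathan [R]. The second is Kaimanovich's criterion [K1] in its averaged form. We write $H$ for Shannon entropy.

**Lemma A.** *Almost surely $\dim V_{p,i}(w)=\#\{j:\lambda_j(p)\ge\lambda_i(p)\}$, and $V_{p,i}(w)$ depends measurably on $w$.*

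**Lemma B.** *Suppose that $H(w_1)<\infty$, and let $b$ be a boundary map with $H(x_n\mid b)=o(n)$. Then every boundary map is almost surely a measurable equivariant function of $b$.*

For a sequence $u_n$ of scalars, vectors or matrices over $\mathbb Q_p$, call $\limsup_n\frac1n\log|u_n|_p$ its *rate*. If two sequences have rates at most $a$ and $a'$, their sum has rate at most $\max(a,a')$ and their product has rate at most $a+a'$. In particular:

> **(D)** A determinant, or an exterior product, whose columns have rates at most $c_1,\dots,c_k$ has rate at most $c_1+\dots+c_k$.

Also $\ell_p(x_n)\le\ell_p(w_1)+\dots+\ell_p(w_n)$, so the $L^1$ law of large numbers gives:

> **(U)** The variables $\ell_p(x_n)/n$ are uniformly integrable and have mean at most $L_p$.

**Step 1: $(\mathbb B,\nu)$ is a $\mu$-boundary.** Lemma A defines $b$. It satisfies (2) because $x_{n+1}(w)^{-1}=x_n(\theta w)^{-1}w_1^{-1}$. Thus $b=x_n\,(b\circ\theta^n)$, where $b\circ\theta^n$ has law $\nu$ and is independent of $w_1,\dots,w_n$. So $\nu$ is stationary, and for continuous $f$ martingale convergence gives
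$$x_n\nu(f)=\mathbb E[f(b)\mid w_1,\dots,w_n]\to f(b)\quad\text{a.s.}$$
Using a countable dense set of functions $f$, we get $x_n\nu\to\delta_b$ almost surely.

**Step 2: two walks with the same flags stay close.** Sample a point of $\mathbb B$ with law $\nu$. Then sample $w$ and $w'$ independently from $\mathbb P$ conditioned on $b$ being that point. Each of $w,w'$ has law $\mathbb P$, and $b(w)=b(w')$ almost surely. Let $x_n,x_n'$ be the two walks, and put
$$g_n=x_n'^{-1}x_n\in\Gamma .$$
We claim that for every $p$,
$$\tfrac1n\log^+\|g_n\|_p\to0\quad\text{a.s.} \tag{4}$$

Choose $M\in GL_d(\mathbb Q_p)$ whose $k$-th column lies in $V_{p,k}(w)=V_{p,k}(w')$ for each $k$. Put $Y_n=x_n^{-1}M$ and $Y_n'=x_n'^{-1}M$. In both matrices the $k$-th column has rate at most $-\lambda_k(p)$. Since $g_nY_n=Y_n'$, Cramer's rule gives
$$(g_n)_{ij}=\frac{\det\big(Y_n\text{ with row } j\text{ replaced by row } i\text{ of }Y_n'\big)}{\det Y_n}.$$

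Let $S=\sum_k\lambda_k(p)=\mathbb E\log|\det w_1|_p$. Replacing the row preserves the bounds on the columns, so by (D) the numerator has rate at most $-S$. For the denominator, the ordinary law of large numbers gives $\frac1n\log|\det Y_n|_p\to-S$. Hence every entry of $g_n$ has rate at most $0$, which proves (4).

**Step 3: height bounds entropy.** A rational number $q=r/s$ in lowest terms has height
$$h(q)=\sum_p\log^+|q|_p=\log\max(|r|,|s|).$$
At most $4N$ rationals have height $\log N$, so $C=\sum_{q\in\mathbb Q}e^{-3h(q)}$ is finite. For a random rational $q$ with law $\rho$ and finite mean height, Jensen's inequality gives
$$H(q)-3\,\mathbb Eh(q)=\mathbb E\log\frac{e^{-3h(q)}}{\rho(q)}\le\log C .$$
Sum this over the entries of a random matrix $g\in\Gamma$, using $|g_{ij}|_p\le\|g\|_p$. We obtain
$$H(g)\le d^2\Big(\log C+3\sum_p\mathbb E\log^+\|g\|_p\Big). \tag{5}$$
In particular $H(w_1)<\infty$.

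**Step 4: conclusion.** We have $\log^+\|g_n\|_p\le\ell_p(x_n)+\ell_p(x_n')$. By (4) and (U), the numbers $\frac1n\mathbb E\log^+\|g_n\|_p$ tend to $0$ and are at most $2L_p$. By (1) and dominated convergence, their sum over $p$ tends to $0$. So (5) gives $H(g_n)=o(n)$.

Since $x_n$ and $x_n'$ are conditionally independent given $b$,
$$H(x_n\mid b)=H(x_n\mid b,x_n')=H(g_n\mid b,x_n')\le H(g_n)=o(n).$$
By Lemma B, $(\mathbb B,\nu)$ is the Poisson boundary. $\square$

## 3. Proof of Lemma A

We use Oseledets' original idea of making the matrices triangular over a compact extension, followed by Lyapunov's method for triangular systems. Fix $p$ and omit it from the notation.

**Triangular form.** Let $G=GL_d(\mathbb Q_p)$ and let $T$ be its upper triangular subgroup. Let $K$ be its group of isometries, that is, $O(d)$ or $GL_d(\mathbb Z_p)$. Then $G=KT$, by Gram–Schmidt or by row reduction with pivots of largest absolute value. So $G/T$ is compact, and we can choose a Borel map $\kappa:G/T\to K$ with $\xi=\kappa(\xi)T$.

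A weak limit of Cesàro averages gives a probability measure $\eta$ on $G/T$ with $\sum_g\mu(g)\,g^{-1}\eta=\eta$. The map $(w,\xi)\mapsto(\theta w,w_1^{-1}\xi)$ then preserves $\mathbb P\otimes\eta$. Hence
$$t_n=\kappa(x_n^{-1}\xi)^{-1}\,w_n^{-1}\,\kappa(x_{n-1}^{-1}\xi)$$
is a stationary sequence of upper triangular matrices. It satisfies $\ell(t_n)=\ell(w_n)$ and
$$t_n\cdots t_1=\kappa(x_n^{-1}\xi)^{-1}\,x_n^{-1}\,\kappa(\xi). \tag{6}$$

Almost surely $\ell(w_n)/n\to0$, so $t_n$ has rate at most $0$. Write $t_n^{jl}$ for its entries and put $D_n^j=t_n^{jj}\cdots t_1^{jj}$. Since $\big|\log|t_n^{jj}|\big|\le\ell(w_n)$, Birkhoff's theorem shows that the finite limits
$$a_j=-\lim_n\tfrac1n\log|D_n^j|$$
exist almost surely. By Fubini's theorem, fix one $\xi$ for which all this holds for almost every $w$. By (6),
$$\tfrac1n\log|\det x_n^{-1}|\to-(a_1+\dots+a_d). \tag{7}$$

**Back substitution.** Fix $i$. We construct a solution $y_n=(y_n^1,\dots,y_n^d)$ of $y_n=t_ny_{n-1}$ with rate at most $-a_i$. Put $y_0^i=1$ and $y_0^j=0$ for $j>i$. Then $y_n^i=D_n^i$ and $y_n^j=0$ for $j>i$.

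Now let $j<i$, and suppose that the coordinates of index greater than $j$ have been constructed with rate at most $-a_i$. Then $r_n=\sum_{l>j}t_n^{jl}y_{n-1}^l$ has rate at most $-a_i$. The equation $y_n^j=t_n^{jj}y_{n-1}^j+r_n$ has the solution
$$y_n^j=D_n^j\Big(y_0^j+\sum_{m=1}^n\frac{r_m}{D_m^j}\Big).$$
The terms $r_m/D_m^j$ have rate at most $a_j-a_i$.

- If $a_j\ge a_i$, take $y_0^j=0$.
- If $a_j<a_i$, the series converges geometrically. Take $y_0^j$ to be minus its sum.

In both cases the bracket has rate at most $a_j-a_i$, so $y_n^j$ has rate at most $-a_i$. This completes the construction.

Put $v_i=\kappa(\xi)y_0$. The vectors $v_1,\dots,v_d$ are measurable in $w$. They form a basis, because the corresponding vectors $y_0$ are the columns of a unitriangular matrix. By (6), $x_n^{-1}v_i$ has rate at most $-a_i$. Renumber so that $a_1\ge\dots\ge a_d$.

**The $a_i$ are the Lyapunov exponents.** Let $M$ have columns $v_1,\dots,v_d$, and put $Y_n=x_n^{-1}M$. By Jacobi's formula, each $k\times k$ minor of $Y_n^{-1}=M^{-1}x_n$ is, up to sign, a $(d-k)\times(d-k)$ minor of $Y_n$ divided by $\det Y_n$. By (D) and (7), $\wedge^kx_n$ therefore has rate at most $a_1+\dots+a_k$.

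On the other hand, $x_n^{-1}v_1\wedge\dots\wedge x_n^{-1}v_k$ has rate at most $-(a_1+\dots+a_k)$, and $\wedge^kx_n$ maps it to a fixed nonzero vector. Hence
$$\tfrac1n\log\|\wedge^kx_n\|\to a_1+\dots+a_k\quad\text{a.s.} \tag{8}$$
This limit is $\theta$-invariant, so it is almost surely constant. Since $\big|\log\|\wedge^kx_n\|\big|\le k\,\ell(x_n)$, (U) allows us to take expectations in (8). Thus $a_i=\lambda_i$ for every $i$.

**The flag.** The subspace $V_i(w)$ contains every $v_j$ with $\lambda_j\ge\lambda_i$. Suppose that some $v\in V_i(w)$ had a nonzero coordinate on a vector $v_j$ with $\lambda_j<\lambda_i$. Replacing $v_j$ by $v$ would give another basis. By (D), $\det x_n^{-1}$ would then have rate at most $-\sum_l\lambda_l+\lambda_j-\lambda_i$, contradicting (7). So
$$V_i(w)=\operatorname{span}\{v_j:\lambda_j\ge\lambda_i\},$$
which is measurable and has the required dimension. $\square$

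## 4. Proof of Lemma B

This is the entropy computation of Derriennic [D], Kaimanovich–Vershik [KV] and Kaimanovich [K1]. Put $W_n=(w_1,\dots,w_n)$. All the entropies below are finite, because $H(w_1)<\infty$.

Let $c$ be any boundary map. Then $c=x_n\,(c\circ\theta^n)$, and $\theta^nw$ is independent of $W_n$. Therefore
$$H(w_{n+1}\mid W_n,c)=H(w_{n+1}\mid W_n,c\circ\theta^n)=H(w_1\mid c),$$
$$H(W_n\mid x_n,c)=H(W_n\mid x_n,c\circ\theta^n)=H(W_n\mid x_n).$$
Expanding $H(W_n\mid c)$ by the chain rule in two ways, we get
$$n\,H(w_1\mid c)=H(W_n\mid c)=H(x_n\mid c)+H(W_n\mid x_n).$$

Given a boundary map $z$, apply this to $c=b$ and to $c=(b,z)$, and subtract. With $\delta=H(w_1\mid b)-H(w_1\mid b,z)\ge0$, the result is
$$n\delta=H(W_n\mid b)-H(W_n\mid b,z)\le H(x_n\mid b)=o(n).$$
Hence $\delta=0$, and so $H(W_n\mid b)=H(W_n\mid b,z)$ for every $n$.

This says that, given $b$, the variable $z$ is independent of every $W_n$, and hence of $w$. But $z$ is a function of $w$, so its conditional law given $b$ is a Dirac mass. Thus $z=\phi(b)$ almost surely, for a measurable map $\phi$.

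Finally, (2) gives $\phi(w_1b(\theta w))=w_1\phi(b(\theta w))$ almost surely. Since $w_1$ and $b(\theta w)$ are independent, this is the equivariance of $\phi$. $\square$

## 5. Proof of part (b)

Let $(\mathbb B,\nu')$ be a $\mu$-boundary with boundary map $b'$. Fix a gap $(p,k)$ and omit $p$ from the notation. Let $U(w)$ be the $k$-dimensional subspace of $b'(w)$ at $p$, and let $u$ span $\wedge^kU(w)$. Let $\alpha$ be the integral in (3) computed with $\nu'$.

By (2) and Birkhoff's theorem, almost surely
$$-\tfrac1n\log J(x_n^{-1},U)=\tfrac1n\log J(x_n,U\circ\theta^n)=\tfrac1n\sum_{m=1}^n\log J(w_m,U\circ\theta^m)\to\alpha. \tag{9}$$
So $(\wedge^kx_n^{-1})u$ has rate $-\alpha$.

Write $u=\sum_{|I|=k}c_Iv_I$, where $v_I=\bigwedge_{i\in I}v_i$ and $(v_i)$ is the basis from Section 3. If $c_I\ne0$, then $u\wedge v_{I^c}\ne0$. Apply $x_n^{-1}$ to this product and compare with (7). This gives $-\sum_i\lambda_i\le-\alpha-\sum_{i\notin I}\lambda_i$, that is,
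$$\alpha\le\sum_{i\in I}\lambda_i\quad\text{whenever }c_I\ne0 .$$

Thus $\alpha\le\lambda_1+\dots+\lambda_k$. Since $\lambda_k>\lambda_{k+1}$, equality forces $u$ to be a multiple of $v_1\wedge\dots\wedge v_k$, so that $U=V_k$ almost surely. Conversely, if $U=V_k$, then (D) gives $\alpha\ge\lambda_1+\dots+\lambda_k$. Therefore $\nu$ satisfies (3). If $\nu'$ satisfies (3), then $b'=b$ almost surely, and so $\nu'=\nu$.

Now suppose that the support of $\mu$ acts irreducibly on $\wedge^k\mathbb Q_p^d$. By stationarity, the support of the law of the line through $u$ spans an invariant subspace, which must be the whole space. Hence the continuous function $A\mapsto\mathbb E\,(|Au|/|u|)$ is positive on the compact set of endomorphisms of norm $1$. Let $2\varepsilon>0$ be its minimum there.

Since $|Au|/|u|\le1$, it follows that
$$\mathbb P\big(J(g,U)\ge\varepsilon\|\wedge^kg\|\big)\ge\varepsilon\quad\text{for every }g\in\Gamma.$$
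As $U\circ\theta^n$ is independent of $x_n$, we have $J(x_n,U\circ\theta^n)\ge\varepsilon\|\wedge^kx_n\|$ with probability at least $\varepsilon$, for every $n$. Comparing (8) and (9) gives $\alpha\ge\lambda_1+\dots+\lambda_k$. So $\nu'$ satisfies (3) at this gap. $\square$
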